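# Chaos Synchronization in Delayed Multiplex Networks with Arbitrarily Small Spectral Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complete synchronization of fully chaotic logistic maps on multiplex networks with delayed coupling. We prove that, for each nonzero delay, every connected non-bipartite network has intervals of strong coupling in which a synchronized attractor of positive topological entropy is asymptotically stable. In windows labelled by an integer $p$, the delay replaces the coupling matrix by its $p$-th power. The undelayed condition $\rho<1/2$ on the second largest eigenvalue modulus then becomes $\rho^p<1/2$, with $p$ arbitrarily large, and this threshold is asymptotically sharp. The coupling interval can also be made polynomially wide in the spectral gap, with entropy at least proportional to the gap. As a consequence, two globally connected layers of any size can synchronize chaotically, and multiplexing with a dense layer synchronizes a sparse layer at couplings independent of its size.

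**Introduction:** The units of transport, social and neural systems often interact through several kinds of links. Multiplex networks describe this by one layer per kind of link, with each node joined to its replicas [1,2]. Whether such a network can move as one depends on its spectrum. For undelayed logistic maps $f(x)=4x(1-x)$, every non-trivial eigenvalue $\lambda$ of the coupling matrix must satisfy $|1-\varepsilon+\varepsilon\lambda|<1/2$ for linear stability [3]. Large lattices violate this condition, and so do most multiplex networks, because few links join their layers.

Delays change the picture. Atay, Jost and Wende derived the transverse stability equation and found numerically that delay helps synchronization, although lattices still synchronize poorly [4]; see also [5]. Singh, Ghosh, Jalan and Kurths observed in simulations that, at strong delayed coupling, multiplexing can phase synchronize a sparse layer, and that delay can synchronize the layers with each other [6]. For two globally connected layers they argued that chaotic interlayer synchrony might be possible, but gave no stability proof.

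The closest analytical results concern long delays. In that limit the stability region in $\lambda$ is a disc [7], and Englert *et al.* obtained the criterion $\rho<e^{-\tau\lambda_{\max}}$ for Bernoulli maps, where $\lambda_{\max}$ is the largest synchronous Lyapunov exponent [8]. They concluded that a nonzero gap suffices when the chaos is weak enough. There the map itself must be weakened: for slope 2 and no self-feedback their condition still requires $\rho<1/2$. Recent extensions of the master stability function address phase-locked states [9].

In this Letter we keep the fully chaotic map and any delay $\tau\ge1$ fixed, and prove that the coupling strength alone can stabilize synchronized chaos, however small the gap. We use the known rescaling of periodic windows to a quadratic map [10,11]; renormalization of undelayed coupled maps is treated in [12]. Our new step is to rescale the whole delayed network, with errors that do not depend on the network.

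**Theoretical framework:** We consider the model of [4,6],
$$x_i(t+1)=(1-\varepsilon)f(x_i(t))+\varepsilon\sum_jP_{ij}f(x_j(t-\tau)),\qquad P_{ij}=A_{ij}/k_i, \tag{1}$$
with $f(x)=4x(1-x)$, $0\le\varepsilon\le1$ and $k_i=\sum_jA_{ij}$. For two layers of $N$ nodes,
$$A=\begin{pmatrix}A^1&I\\ I&A^2\end{pmatrix}.$$
The two theorems below need only a finite, connected, undirected network, so they cover any number of layers.

The matrix $P$ is self-adjoint for the weights $\omega_i=k_i/\sum_jk_j$. Its eigenvalues are $1>\lambda_2\ge\dots\ge\lambda_{\min}\ge-1$, and we call all but the first *transverse*. Put $\rho=\max(\lambda_2,-\lambda_{\min})$. The gap $1-\rho$ is positive exactly when the network is not bipartite.

A state consists of the last $q=\tau+1$ values of all nodes. Synchronous states obey
$$x(t+1)=(1-\varepsilon)f(x(t))+\varepsilon f(x(t-\tau)). \tag{2}$$
An *attractor* of (2) is a compact invariant set that is asymptotically stable for (2). We call it *chaotic* if its topological entropy $h_{\rm top}$ is positive. Stability *on a network* refers to all perturbations in (1).

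Throughout, $p$ is a large integer coprime to $q$, and
$$\alpha=4^{-p/q},\qquad \kappa=p\alpha,\qquad g_c(u)=c-u^2 .$$
Unless stated otherwise, constants in $O(\cdot)$ and $\asymp$ depend only on $\tau$ and on the margin $\theta$ below. Vectors carry the maximum norm and matrices the induced norm.

**Results:** We first state the two main results.

**Theorem 1.** *Fix $\tau\ge1$ and $0<\theta<1/2$. For every sufficiently large $p$ coprime to $\tau+1$ there is an interval $W_p\subset(0,1)$ of length $\asymp16^{-p}$, on which $1-\varepsilon=\pi^24^{-p-1}(1+o(1))$, with the following property. For each $\varepsilon\in W_p$, eq. (2) has an attractor $\mathcal A$ with $h_{\rm top}\ge(\ln2)/(2p)$, and on every connected network:*

*(i) if $\rho^p\le\frac12-\theta$, then $\mathcal A$ is asymptotically stable;*

*(ii) if $\rho^p\ge\frac12+\theta$, then $\mathcal A$ is not Lyapunov stable;*

*(iii) if $\rho^p\le\frac15$, then $\mathcal A$ attracts every initial state in a box whose side lengths do not depend on the network.*

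Thus a non-bipartite network synchronizes chaotically in all but finitely many $W_p$, and a bipartite one loses $\mathcal A$ in all of them. For a small gap these windows are exponentially thin in the inverse gap. The second theorem removes this defect.

**Theorem 2.** *Fix $\tau\ge1$. There is a constant $C$ such that for every $\gamma\in(0,1]$ there is an interval of couplings whose length and distance from $1$ are both at least $(\gamma/2)^C$, with the following property. For each $\varepsilon$ in it, eq. (2) has an attractor with $h_{\rm top}\ge\gamma/C$ that is asymptotically stable on every network with $\rho\le1-\gamma$.*

*A superstable cycle.* Set $X=2-4x$, $F(X)=X^2-2$ and $\eta=1-\varepsilon$. With scalar functions acting componentwise, (1) becomes
$$X(t)=(1-\eta)PF(X(t-q))+\eta F(X(t-1)). \tag{3}$$
Choose $r\in\{1,\dots,p-1\}$ with $rq\equiv1\pmod p$. Since $q\ge2$, we have $r>p/q$, so $4^{-r}\le\alpha$. Give time $t$ the *phase* $n\equiv rt \pmod p$, with $1\le n\le p$. Then $t-q$ has phase $n-1$ and $t-1$ has phase $n-r$. A synchronous solution $X(t)=y_n$ of period $p$ must satisfy
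$$y_n=F(y_{n-1})+\eta d_n,\qquad d_n=F(y_{n-r})-F(y_{n-1}), \tag{4}$$
with indices taken modulo $p$.

**Lemma 1.** *For large $p$, (4) has a solution with $y_p=0$ at some $\eta_p=\pi^24^{-p-1}(1+O(\kappa))$. It satisfies $2-|y_n|\asymp4^{n-p}$ and*
$$d_1=4+O(4^{-r}),\qquad d_n=O(4^{n-r})\quad(2\le n\le p). \tag{5}$$
*Moreover $\prod_{j<n}|2y_j|\asymp4^n$ for $1\le n\le p$, and $D:=\prod_{j=1}^{p-1}2y_j=-\frac2\pi4^{p-1}(1+O(\kappa))$.*

*Proof.* Let $s_n=2\cos(\pi2^{n-p-1})$ for $1\le n\le p$. Then $F(s_{n-1})=s_n$, $s_p=0$ and $2-s_n\asymp4^{n-p}$. Put $\delta=2-s_1=\pi^24^{-p}(1+O(4^{-p}))$.

Let $\hat y_1=-s_1$ and $\hat y_n=s_n$ for $n\ge2$, and write $y_n=\hat y_n+e_n$ with $e_p=0$. Then (4) reads
$$\eta d_1=\delta+e_1,\qquad e_n=(y_{n-1}+\hat y_{n-1})e_{n-1}+\eta d_n\quad(2\le n\le p).$$

Consider the box $|e_n|\le3\delta$, $0\le\eta\le\delta$. On it $|d_n|\le4.1$, and $|y_j+\hat y_j|\ge2.8$ for $j<p$. For $1\le n<r$,
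$$F(y_{n-r})=s_{p+n-r+1}+O(\delta)=2+O(4^{n-r}).$$
For $2\le n\le p$ we have $F(y_{n-1})=2+O(4^{n-p})$. These estimates give (5) on the whole box; for $n\ge r$ the bound is trivial. Viète's formula $\prod_{j\ge2}\cos(\pi2^{-j})=2/\pi$ gives the stated product estimates, and also $\prod_{j<n}|y_j+\hat y_j|\asymp4^n$.

Define a continuous map $(e,\eta)\mapsto(\tilde e,\tilde\eta)$ by $\tilde e_p=0$ and
$$\tilde e_{n-1}=\frac{\tilde e_n-\eta d_n}{y_{n-1}+\hat y_{n-1}},\qquad \tilde\eta=\frac{\delta+\tilde e_1}{d_1}.$$
By downward induction, $|\tilde e_n|\le7.1\delta/2.8<3\delta$. Also
$$\tilde e_1=-\eta\sum_{n=2}^p\frac{d_n}{\prod_{j<n}(y_j+\hat y_j)}=O(\delta\kappa),$$
so $\tilde\eta=\frac\delta4(1+O(\kappa))$. The box is mapped into itself, and Brouwer's theorem gives a solution.

Finally, $2-|y_1|=\delta(1+O(\kappa))$. For $n\ge2$ we have $|e_n|\le3\delta$ and $2-s_n\ge3.9\delta$. Hence $2-|y_n|\asymp4^{n-p}$. ∎

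*The delay raises $P$ to the power $p$.* Define the scales
$$w_n=-D^{-2}\prod_{j<n}2y_j\qquad(1\le n\le p).$$
Then $|w_n|\asymp4^{n-2p}$ and $w_p^2=-w_1$. For $c\in[1,2]$ set
$$\eta=\eta_p+\frac{cw_1}{d_1},\qquad X(t)=y_n+w_nU(t), \tag{6}$$
where $n$ is the phase of $t$. Thus $\varepsilon$ is affine in $c$, with slope $\pi^216^{-p}(1+O(\kappa))$. Since $|w_n|\ll2-|y_n|$, states with entries $|U_i|\le4$ lie inside the phase space of (1).

**Lemma 2.** *In these variables, (3) is exactly*
$$U(t)=P(\Gamma_n+\phi_n)(U(t-q))+\psi_n(U(t-1)). \tag{7}$$
*Here $\Gamma_1=g_c$, and $\Gamma_n$ is the identity for $2\le n\le p$. The functions $\phi_n,\psi_n$ are polynomials of degree at most two, independent of the network, with coefficients $O(\alpha)$.*

*Proof.* We have $F(y_{n-1}+w_{n-1}U)=F(y_{n-1})+w_nH_n(U)$, where
$$H_1(U)=-U^2,\qquad H_n(U)=U+\frac{w_{n-1}}{2y_{n-1}}U^2\quad(n\ge2).$$
Subtracting (4) from (3) gives
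$$U(t)=(1-\eta)PH_n(U(t-q))+\eta\frac{w_{n-r+1}}{w_n}H_{n-r+1}(U(t-1))+c\,\frac{w_1d_n}{w_nd_1}.$$
The last term equals $c$ for $n=1$, and it is $O(4^{-r})$ otherwise, by (5). The ratio $w_{n-r+1}/w_n$ is $O(4^{-r})$ for $n\ge r$ and $O(4^{p-r})$ for $n<r$. Since $\eta=O(4^{-p})$, the middle coefficient is always $O(4^{-r})$. Finally, $w_{n-1}/y_{n-1}=O(4^{-p})$ for $n\ge2$, and $P$ fixes constant vectors. ∎

Let $\Psi$ be the return map that sends $Z=(U(0),\dots,U(q-1))$ to $(U(pq),\dots,U(pq+q-1))$. We identify synchronous states with vectors $\zeta\in\mathbb R^q$. At such a state $D\Psi$ splits into $q\times q$ blocks $M_\lambda(\zeta)$, one for each eigenvalue of $P$.

To measure desynchronization, put
$$\sigma(V)^2=\tfrac12\sum_{i,j}\omega_i\omega_j(V_i-V_j)^2,\qquad v(Z)=\max_{0\le j<q}\sigma(U(j)).$$
The seminorm $\sigma$ is a weighted standard deviation. It satisfies $\sigma(PV)\le\rho\,\sigma(V)$, and a componentwise map increases it by at most its Lipschitz constant.

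**Lemma 3.** *Let all entries of $Z$ and $\zeta$ lie in $[-R,R]$, with $R\le2$. Then:*

*(a) the entries of $\Psi(Z)$ lie within $O(\kappa)$ of $g_c([-R,R])$, and $\Psi(\zeta)_j=g_c(\zeta_j)+O(\kappa)$;*

*(b) $M_\lambda(\zeta)=\lambda^p\,{\rm diag}(g_c'(\zeta_j))+O(\kappa)$;*

*(c) $v(\Psi(Z))\le(2R\rho^p+O(\kappa))\,v(Z)$.*

*Proof.* For $0\le j<q$, follow the chain of times $j,j+q,\dots,j+pq$. Its $p$ steps visit each phase once, so $g_c$ acts exactly once.

Multiplication by $P$ keeps entries inside any interval that contains them. While all entries lie in $[-4,4]$, each step of (7) adds an error $O(\alpha)$. By induction on $t$, entries are within $O(\kappa)$ of $[-R,R]$ before $g_c$ acts, and within $O(\kappa)$ of $g_c([-R,R])\subset[-3,2]$ afterwards. They therefore remain in $[-4,4]$. For a synchronous state the same argument applies with the point $\zeta_j$ in place of $[-R,R]$. This proves (a).

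Along a synchronous solution $u(t)$, a mode amplitude obeys
$$\xi(t)=\lambda\Gamma_n'(u(t-q))\,\xi(t-q)+O(\alpha)\big(|\xi(t-q)|+|\xi(t-1)|\big).$$
On chain $j$ we have $\Gamma_n'=1$, except at one step where it equals $g_c'(\zeta_j)+O(\kappa)$. Let $\Xi_0$ and $\Xi$ be the maxima of $|\xi(t)|$ over $0\le t<q$ and over $0\le t<pq+q$. Iterating along the chains gives $\Xi\le5\Xi_0+O(\kappa)\Xi$, so $\Xi\le6\Xi_0$. Hence
$$\xi(j+pq)=\lambda^pg_c'(\zeta_j)\xi(j)+O(\kappa)\Xi_0,$$
which is (b).

The quantity $\sigma(U(t))$ obeys the same recursion as an inequality, with $\rho$ in place of $\lambda$ and $2R+O(\kappa)$ in place of $\Gamma_1'$. This gives (c). ∎

*Stability and entropy.* The next lemma collects standard criteria; compare [13] for (a) and (b), and [14] for (c).

Let $\Phi$ be an iterate of $\Psi$ comprising $T$ time steps. Let $K=[-R,R]^q$ be a cube of synchronous states with $\Phi(K)\subset{\rm int}\,K$. The orbit $\mathcal A$ of the set $\bigcap_i\Phi^i(K)$ is then an attractor of (2).

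**Lemma 4.** *(a) If, for some $i$, all transverse blocks of $D\Phi^i$ have norm at most $1/2$ throughout $K$, then $\mathcal A$ is asymptotically stable on the network.*

*(b) If a transverse block at a fixed point of $\Phi$ in $K$ has an eigenvalue of modulus greater than $1$, then $\mathcal A$ is not Lyapunov stable.*

*(c) Let $0<u_1<u_2\le R$. Suppose that on $K$ we have $\Phi^2(\zeta)_j<-u_2$ whenever $|\zeta_j|=u_1$, and $\Phi^2(\zeta)_j>u_2$ whenever $|\zeta_j|=u_2$. Then $h_{\rm top}(\mathcal A)\ge q\ln2/(2T)$.*

*Proof.* (a) Write a state as $\zeta+\xi$, where $\xi$ is the sum of the transverse modes and $\|\xi\|$ is the largest of their norms. The synchronous subspace is invariant. So $\Phi^i(\zeta+\xi)$ has synchronous part $\Phi^i(\zeta)+O(\|\xi\|)$ and transverse part of norm at most $\frac12\|\xi\|+O(\|\xi\|^2)$. Here the constants may depend on $\Phi^i$ and on the network.

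For small $\xi_0$, the set $K\times\{\|\xi\|\le\xi_0\}$ is thus mapped into its interior, with $\|\xi\|$ reduced by a factor $3/4$. Its maximal invariant set is asymptotically stable and synchronous, so it equals $\bigcap_j\Phi^j(K)$. Intermediate times follow by continuity.

(b) The local unstable manifold exists also for non-invertible maps [15, §5]. Its tangent space contains a transverse vector, so the manifold contains a non-synchronous point. That point has a backward orbit converging to the fixed point. Hence orbits starting arbitrarily near $\mathcal A$ reach a fixed positive distance from it.

(c) Prescribe the signs of all coordinates of $\zeta^0,\dots,\zeta^{s-1}$, restrict their moduli to $[u_1,u_2]$, and put $\zeta^s=\zeta^0$. The function $\Phi^2(\zeta^i)_j-\zeta^{i+1}_j$ has opposite signs on the faces $|\zeta^i_j|=u_1$ and $|\zeta^i_j|=u_2$. By the Poincaré–Miranda theorem, these $qs$ functions have a common zero. We obtain $2^{qs}$ periodic points of $\Phi^2$ in $\mathcal A$, any two of which separate by at least $2u_1$ within $s$ iterates. So $\Phi^2$ has entropy at least $q\ln2$. ∎

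*Proof of Theorem 1.* Choose $c_*\in[1.9,2)$ such that
$$(\tfrac12+\theta)(\sqrt{1+4c_*}-1)>1.$$
Let $W_p$ be the image under (6) of $c_*\le c\le(c_*+2)/2$. Its position and length are as stated.

Let $\beta=(1+\sqrt{1+4c})/2$, so that $\beta^2=\beta+c$ and $c<\beta<2$. Put $R=(\beta+c)/2$. Then $g_c([-R,R])=[c-R^2,c]$ lies in $(-R,R)$, with a margin uniform in $c$. By Lemma 3(a), $\Psi(K)\subset{\rm int}\,K$ for large $p$, and we take $\Phi=\Psi$.

The second iterate satisfies $g_c^2(0.1)<-1.6$ and $g_c^2(1.3)>1.8$. So Lemma 4(c) applies with $u_1=0.1$, $u_2=1.3$ and $T=pq$, and gives the entropy bound.

(i) Let $\chi(u)=(\beta^2-u^2)^{-1/2}$ on $[-R,R]$. The identity
$$\beta^2-g_c(u)^2=(\beta^2-u^2)(u^2+\beta-c)$$
gives $|g_c'(u)|\,\chi(g_c(u))\le2\chi(u)$. Use the norm $\max_j\chi(\zeta_j)|\xi_j|$ at the point $\zeta$. By Lemma 3(a,b), each transverse block has norm at most $2\rho^p+O(\kappa)\le1-\theta$, from the norm at $\zeta$ to the norm at $\Psi(\zeta)$. Since $\chi$ is bounded above and away from zero, Lemma 4(a) applies to a high iterate.

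(ii) The function $g_c(u)-u$ vanishes at $u^*=\beta-1$, with slope below $-1$. By Lemma 3(a) and the Poincaré–Miranda theorem, $\Psi$ has a fixed point with all coordinates $u^*+O(\kappa)$. At this point $M_\lambda=-2u^*\lambda^pI+O(\kappa)$. For $|\lambda|=\rho$, its eigenvalues have modulus at least
$$(\sqrt{1+4c_*}-1)(\tfrac12+\theta)-O(\kappa)>1.$$
Lemma 4(b) applies.

(iii) By Lemma 3(a), the box of all network states with entries in $[-R,R]$ is mapped into itself. By Lemma 3(c), each return multiplies $v$ by at most $4/5+O(\kappa)<1$. So every limit set is synchronous and lies in $\mathcal A$. ∎

*Windows of polynomial width.* We now lengthen the return time by period doubling inside one window. For $\nu\ge1$ let $m=2^\nu$. There is a parameter $c_\nu\in(1.4,1.8)$ at which $g=g_{c_\nu}$ is $\nu$ times period-doubling renormalizable and $0$ has period three under $g^m$ [16, Ch. II and VI].

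Write $G_\ell=g^{2^\ell}$, $z_\ell=G_\ell(0)$ and $a_\ell=|z_\ell|$. The doubling combinatorics gives two facts. The points $z_0,\dots,z_{\nu+1}$ alternate in sign and strictly decrease in modulus. For $\ell<\nu$, we have ${\rm sgn}(z_\ell)\,G_\ell(a_{\ell+1})\ge a_{\ell+1}$.

The next lemma is a special case of Sullivan's real bounds [16,17]. We include a proof to make the uniformity in $\nu$ explicit.

**Lemma 5.** *There are nested intervals $J_\ell=[-b_\ell,b_\ell]$, $0\le\ell\le\nu$, with $b_\ell>a_\ell$, such that $G_\ell$ is monotone on $[0,b_\ell]$, $G_\ell(b_\ell)=-z_\ell$, and $|G_\ell'|\le L:=100$ on $J_\ell$. In particular $G_\ell(J_\ell)\subset J_\ell$.*

*Proof.* Write $G_\ell(u)=h_\ell(u^2)$. The map $h_\ell$ has nonpositive Schwarzian derivative. Put $z_{-1}=-2z_0$ and $z_{-2}=4z_0$. At each level, the reflection $u\mapsto-u$ lets us assume $z_\ell>0$.

We claim that $h_\ell$ is a decreasing diffeomorphism from an open interval containing $0$ onto $(-a_{\ell-1},a_{\ell-2})$, and that the right endpoint $t_\ell^2$ of this interval satisfies $a_\ell<t_\ell<a_{\ell-1}$. For $\ell=0$ this holds with $t_0=\sqrt{3c_\nu}$.

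Assume the claim for some $\ell<\nu$. Then $G_\ell$ maps $(0,t_\ell)$ diffeomorphically onto $(-a_{\ell-1},a_\ell)$. Also, $(0,t_\ell)$ contains $h_\ell(0)$ and lies in the range of $h_\ell$. So $h_{\ell+1}=G_\ell\circ h_\ell$, on $h_\ell^{-1}((0,t_\ell))$, has the required range. The number $t_{\ell+1}$ is the zero of $G_\ell$ in $(0,t_\ell)$. It lies between $a_{\ell+1}$ and $a_\ell$, because $G_\ell(a_{\ell+1})>0>G_\ell(a_\ell)$. This proves the claim.

Next we show by induction that $\mu=a_{\ell+1}/a_\ell\le2/3$ for $\ell<\nu$. This holds for $\ell=-2,-1$. A diffeomorphism with nonpositive Schwarzian does not decrease the cross-ratio
$$\frac{(x_3-x_2)(x_4-x_1)}{(x_2-x_1)(x_4-x_3)}$$
of four ordered points [16, Ch. IV]. Take the image points $-a_{\ell+1},\,a_{\ell+1},\,a_\ell,\,a_{\ell-2}$. Their preimages under $h_\ell$ are $a_\ell^2$, a number at least $a_{\ell+1}^2$, zero, and a negative number. Since $a_\ell\le\frac49a_{\ell-2}$, we obtain
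$$\frac{\mu^2}{1-\mu^2}\le\frac{1-\mu}{2\mu}\cdot\frac{a_{\ell-2}+a_{\ell+1}}{a_{\ell-2}-a_\ell}\le\frac{13}{5}\cdot\frac{1-\mu}{2\mu}.$$
For $\mu>2/3$ the left side exceeds $0.8$ and the right side is below $0.65$. Hence $\mu\le2/3$.

Define $b_\ell\in(a_\ell,t_\ell)$ by $G_\ell(b_\ell)=-a_\ell$. The intervals are nested, since $b_{\ell+1}<t_{\ell+1}<a_\ell$. The range of $h_\ell$ extends beyond $[-a_\ell,a_\ell]$ on each side by at least a quarter of its length. The Koebe principle [16, Ch. IV] therefore bounds the distortion of $h_\ell$ on $[0,b_\ell^2]$ by $((1+\frac14)/\frac14)^2=25$. Thus $|G_\ell'|\le2b_\ell\cdot25\cdot2a_\ell/b_\ell^2\le100$. ∎

*Proof of Theorem 2.* We bound derivatives, find the margins of $G=g^m$, and then restore the errors.

Any range of indices within $[0,m)$ splits into at most $2\nu$ dyadic blocks. For $u\in J_\nu$ we have $g^i(u)\in J_\ell$ whenever $2^\ell$ divides $i$. So by Lemma 5, every product of consecutive factors $g'(g^i(u))$, $0\le i<m$, has modulus at most
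$$\Lambda=L^{2\nu}=m^{2\log_2L}.$$

After a reflection if necessary, $G(0)=a$, $G(a)=-a'$ and $G(a')=0$, where $a=a_\nu>a'=a_{\nu+1}>0$. The Lipschitz bound on $J_\nu$ gives successively
$$a'\ge a/L,\qquad a-a'\ge a/L^2,\qquad b_\nu-a\ge a/L^3.$$
Somewhere in $(0,a')$ we have $1<|G'(u)|\le2u\Lambda$, so $a\ge1/(2\Lambda)$.

Put $R=a+a/(2L^3)$, $d=a/(2L^4)$, $u_1=d/(2L^2)$ and $u_2=a'-d$. Using $G^2(0)=-a'$ and $G^2(a')=a$, we find
$$G([-R,R])\subset[-a,a],\qquad G^2(u_1)\le-u_2-d/2,\qquad G^2(u_2)\ge u_2+d. \tag{8}$$
So $G$ has the trapping and covering properties of Lemma 4, with margins at least $1/(8L^4\Lambda)$.

Now let $|c-c_\nu|\le\kappa$ and $\zeta\in K=[-R,R]^q$. By Lemma 3(a), the errors $e^i=\Psi^i(\zeta)_j-g^i(\zeta_j)$ satisfy
$$e^{i+1}=g'(g^i(\zeta_j))\,e^i-(e^i)^2+O(\kappa).$$
As long as $(e^i)^2\le\kappa$, summing this recursion gives $e^i=O(m\Lambda\kappa)$. If $m^2\Lambda^2\kappa$ is small, the bound closes by induction for all $i\le m$. The orbit stays in $[-2,2]^q$, because $J_0\subset[-1.9,1.9]$. Therefore
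$$\Psi^m(\zeta)_j=G(\zeta_j)+O(m\Lambda\kappa). \tag{9}$$

By Lemma 3(b),
$$M_\lambda(\Psi^i\zeta)=\lambda^p\,{\rm diag}\big(g'(g^i(\zeta_j))\big)+O(m\Lambda\kappa).$$
Products of consecutive diagonal terms have norm at most $\Lambda$. By variation of constants, the perturbed partial products starting at $i=0$ have norm at most $2\Lambda$. The transverse block of $D\Psi^m$ is then
$$\lambda^{pm}\,{\rm diag}(G'(\zeta_j))+O(m^2\Lambda^3\kappa). \tag{10}$$

Since $\Lambda$ is a fixed power of $m\ge2$, there is a constant $B$ such that $\kappa\le m^{-B}$ implies all these smallness conditions. We take $B$ so large that the error in (10) is at most $1/4$, and that the errors in (9) and in its second iterate are below the margins in (8). Lemma 4 then applies to $\Phi=\Psi^m$. It gives an attractor with $h_{\rm top}\ge\ln2/(2pm)$, which is asymptotically stable whenever $L\rho^{pm}\le1/4$.

Given $\gamma$, take the least $p$ that is allowed by Lemmas 1–3 and has $\kappa\le(\gamma/12)^B$. Then $p=O(\ln(2/\gamma))$. Take the least power of two $m\ge2$ with $pm\ge6/\gamma$. Then $m\le12/\gamma$, so $\kappa\le m^{-B}$, and $pm=O(1/\gamma)$.

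For $\rho\le1-\gamma$ we get $L\rho^{pm}\le100e^{-6}<1/4$. By (6), the interval of couplings has length $\asymp\kappa16^{-p}$ and lies at distance $\asymp4^{-p}$ from $1$. Both quantities are at least a fixed power of $\gamma/2$. ∎

*The roles of delay, density and architecture.* It remains to express $\rho$ in terms of the layers. Part (b) below is the classical obstruction of [3].

**Proposition.** *(a) For two layers with mean degrees $\bar k_1,\bar k_2$,*
$$\lambda_2\ge1-\frac1{\bar k_1+1}-\frac1{\bar k_2+1}.$$

*(b) If $\tau=0$ and $\lambda_2>1/2$, no compact invariant synchronous set is Lyapunov stable, for any $\varepsilon$.*

*(c) If layer 1 has maximum degree $\Delta$, and layer 2 has minimum degree $k$ and gap $\gamma_2>0$, then*
$$\frac1{1-\rho}\le\max\Big\{2\Delta+2,\ \frac1{\gamma_2}\Big(1+\frac{2\Delta+3}{k}\Big)\Big\}.$$

*Proof.* (a) Use the Rayleigh quotient of the vector equal to $1/(\bar k_1+1)$ on layer 1 and to $-1/(\bar k_2+1)$ on layer 2.

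(b) The synchronous dynamics is $f$, which maps every interval onto $[0,1]$ after finitely many steps. A Lyapunov stable set must therefore be all of $[0,1]$. It contains the fixed point $3/4$, whose transverse multiplier $-2(1-\varepsilon+\varepsilon\lambda_2)$ has modulus above $1$. The argument of Lemma 4(b) gives a contradiction.

(c) Let $V,V'$ be values on the two layers, with layer degrees $k_i^1,k_i^2$. Let $E^\pm$ be the sum over all edges of the squared sum or difference of the endpoint values. Let $E_2^\pm$ and $E_{12}^\pm$ be its layer-2 and interlayer parts. For the minus sign, first subtract from all values the degree-weighted mean of layer 2.

In both cases $\sum k_i^2(V_i')^2\le E_2^\pm/\gamma_2$. Using $V_i^2\le2(V_i\pm V_i')^2+2(V_i')^2$, we obtain
$$\sum(k_i^1+1)V_i^2+\sum(k_i^2+1)(V_i')^2\le(2\Delta+2)E_{12}^\pm+\Big(1+\frac{2\Delta+3}k\Big)\frac{E_2^\pm}{\gamma_2}.$$
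The variational formulas for $1-\lambda_2$ and $1+\lambda_{\min}$ give the claim. ∎

We now apply these results to the two situations studied in [6].

First, take two globally connected layers with $N\ge5$. The transverse eigenvalues are $1-2/N$, $0$ and $-2/N$. Without delay, no synchronous motion is stable at any coupling. With any delay $\tau\ge1$, Theorem 2 gives a stable chaotic attractor shared by both layers, on a coupling interval of length at least $N^{-C}$.

Second, fix $\Delta\ge2$, $\theta=1/4$ and an admissible $p\ge4(\Delta+1)$, and let $\varepsilon\in W_p$. Multiplex any layer of maximum degree $\Delta$ with a globally connected layer, where $N\ge2\Delta+4$. Part (c) gives $1-\rho\ge1/(2\Delta+2)$, so $\rho^p\le e^{-2}<1/5$. By Theorem 1(iii), the multiplex synchronizes on $\mathcal A$, with a coupling and a box of initial states that do not depend on $N$.

In contrast, an isolated ring of even degree $\Delta$ has $\lambda_2\ge1-\frac12(\pi\Delta/N)^2$. Once $N\ge\pi\Delta\sqrt{2p}$, we have $\rho^p\ge3/4$, and the same attractor is unstable. By parts (a) and (b), the multiplexed ring has no stable synchronous motion without delay. So this synchrony requires both the delay and the second layer.

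**Conclusion:** We have proved that any nonzero delay allows fully chaotic logistic maps to synchronize completely on a chaotic attractor, on every connected non-bipartite multiplex network. Near full coupling, the small instantaneous weight $1-\varepsilon$ places the synchronous motion in a narrow band cycle. The network then averages $p$ times for each fold of the map. This turns the threshold $\rho<1/2$ into $\rho^p<1/2$, which has the form found for Bernoulli maps at long delay [8], but here holds at every fixed delay. Period doubling within a window gives coupling intervals polynomial in the gap.

The results have limits. Stability is local, the windows are narrow, and we have not made the least admissible $p$ or the constant $C$ explicit. The theorems therefore do not account for the broad coupling ranges seen from random initial conditions in [6]. Chaos here means positive topological entropy, and the attractor may also contain stable cycles. Whether Lebesgue-typical synchronized orbits have a positive Lyapunov exponent in these windows remains open.
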